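# A short proof of the many-faces extension of Thomassen's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postle and Thomas proved that Thomassen's 5-list-coloring theorem extends to any number of faces that are pairwise far apart. We give an elementary proof whose only external coloring result is Thomassen's theorem. Distance 200 suffices.

## 1. Introduction

Let $G$ be a finite simple plane graph with a list assignment $L$. A vertex set $X$ on the boundary of a face is *restricted* if all its vertices have at least three colors, except possibly those of one $L$-colorable path in $X$ with at most one edge, lying on that boundary. Thomassen [10] proved that $G$ is $L$-colorable if its outer boundary is restricted and all other vertices have at least five colors.

**Theorem 1.** *Let $X_1,\dots,X_m$ be restricted sets at pairwise distance at least 200. If all other vertices have at least five colors, then $G$ is $L$-colorable.*

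**Previous results.** With an unspecified constant in place of 200, this is Theorem 1.7 of Postle and Thomas [9]. Their main result, Theorem 1.5, is the case where the $X_i$ are whole face boundaries. Their proof combines Steiner trees with two deep results, the many-paths bottleneck theorem and a linear bound on critical graphs [6, 8]. Nevin gave another proof [3], and extended the theorem to surfaces in a series of papers [4, 5]. Earlier, Dvořák, Lidický, Mohar and Postle [2] proved the case of single precolored vertices, with distance 20780.

**What is new.** Our proof uses no bounds on critical graphs, no classification of non-extendable precolorings, no hyperbolicity and no Steiner trees. It gives the explicit distance 200, which also improves the constant in [2]. We treat only the plane.

**Outline and credits.** Section 2 reduces the problem to two faces. Section 3 shows that a face can tolerate two small defects. Section 4 eliminates the precolored edges. Sections 5 and 6 join the two faces by coloring a shortest path, creating at most two defects.

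Letting the outer face approach one special place at a time is an idea from [2]. Shortest paths are colored in [1, 2, 4]. Corollary 7(b) is essentially the theorem of [7], from which we borrow the alternating colorings of boundary paths. We reprove it because we need an argument that stays near the boundary. Lemma 3 and the pockets of Section 4 are related to results in [5, 11].

## 2. Reduction to two faces

We prove the following by induction on $m$. The case $m=0$ is Thomassen's theorem.

**Theorem 2.** *Let $G$ have outer face $F$ and $m$ other specified faces, called holes. Suppose the boundaries of these $m+1$ faces are restricted and all other vertices have at least five colors. If the holes are at distance at least 200 from each other and at least 70 from $F$, then $G$ is $L$-colorable.*

We use two operations, in which new vertices get five colors.

1. Given a set $X$ on a face, and possibly a boundary edge with both ends in $X$, draw a star in the face with leaves $X$. Replace the star by paths of length 200 along its outline. This gives a facial cycle through $X$ and the given edge.
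2. To triangulate a face, place along each boundary walk a cycle with three vertices per corner, each joined to the vertex at that corner. Add a diagonal for each edge of the walk. Add 200 further concentric cycles, joined by triangulated prisms, and triangulate the rest. Paths in these collars project to the old boundary.

Neither operation reduces a distance to a value below 200.

*Theorem 2 implies Theorem 1.* Split each $X_i$ into the classes generated by the relation "distance less than 200". Each class $A$ lies in a tree $T_A$ contained in a union of paths of length less than 200 between vertices of $A$. Trees of different classes are disjoint, since two intersecting such paths have ends at distance less than 200.

Draw the stars of the classes one at a time. The star of $A$ divides its face into parts that lie in different faces of the union of this star and $T_A$. Every other tree lies in just one of those faces, so every other class remains on a single face. Thus all stars can be drawn, and Theorem 2 applies to their outlines. ∎

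Now fix $m\ge1$ and assume Theorem 2 for fewer holes. We may assume that $F$ and the holes are bounded by cycles, each with a properly precolored edge, its *root*, and that all other faces are triangles. Take a counterexample $G$ of this form with the fewest vertices.

Recall *Thomassen's step at a root vertex $p$* of a chordless outer cycle. Let $v$ be the non-root neighbor of $p$ on the cycle. Reserve two colors of $v$ other than the color of $p$, erase them from the interior neighbors of $v$, and delete $v$. It can be colored last.

By minimality the outer cycle has no chord, and this step violates the distance condition. So $v$ is at distance exactly 70 from a hole $f$. Let $\rho$ denote distance from $f$ in $G$.

We shrink the outer cycle around $f$. We keep it divided into a *near* arc, on which $67\le\rho\le74$, and a *far* arc, on which $\rho\ge70$. The root $pp'$ has $p$ near and $p'$ far. Initially only $p$ is near. Repeat the following until all vertices except possibly $p'$ are near.

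- If there is a chord, keep the side containing $f$. The other side has fewer holes. Color it last if it does not contain the root. Otherwise color it first and make the chord the root. If both arcs survive, the root still joins them. If only far vertices survive, minimality colors the rest, a contradiction.
- If there is no chord and $\rho(p')\ge72$, take Thomassen's step at $p'$. The new boundary vertices are far.
- If there is no chord and $\rho(p')\le71$, take the step at $p$. The new boundary vertices are within distance 3 of $p'$, and we call them near.

All new boundary vertices have $\rho\le77$, so they stay far from the other holes. We end with an outer face, still called $F$, whose boundary satisfies
$$67\le\rho\le75.$$
It remains to color this graph.

Call the holes other than $f$ *remote*. All further work takes place within distance 100 of $f$, as we check at the end. Hence every boundary we create is at distance at least 100 from the remote holes. Even an edge added between two such boundary vertices leaves the remote holes 200 apart. We therefore suppress the remote holes from the notation and use the induction hypothesis like Thomassen's theorem:

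**(T)** *A graph arising below that has neither $F$ nor $f$ as an inner face is colorable if its boundary is restricted and its interior vertices have five colors.*

In particular, a coloring of a triangle extends to a side containing neither $F$ nor $f$. We work on the sphere, so either of these two faces may serve as the outer face.

## 3. Sources and marks

A *disc* is a plane graph bounded by a cycle whose inner faces, apart from the specified ones, are triangles. Unless stated otherwise, interior vertices have five colors and boundary vertices have at least three. A *3-vertex* has exactly three colors, and a *4-vertex* has at least four.

To *remove* a colored vertex is to delete it and erase its color from its neighbors' lists. An instance *reduces* to another if colorability of the second implies that of the first.

Fix a *target*, which is either the specified inner face ($F$ or $f$) or a boundary edge. Split the graph at all cut vertices and chords. The chordless disc containing the target is the *main cell*. Every other part lies *behind* an edge of the main cell. If such a part has no short list or other constraint, (T) extends every coloring of that edge to it, so we discard it.

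In Lemmas 3, 5 and 6, neither $F$ nor $f$ is an inner face, and the ends of the specified edge may receive arbitrary colors.

**Lemma 3.** *Let $x_0x_1\dots x_ky$, with $k\ge1$, be a boundary path of a disc. Suppose $x_0$ has two colors and $x_1,\dots,x_{k-1}$ are 4-vertices. Then at most two proper colorings of $x_ky$ fail to extend, and they differ at $x_k$.*

We call these colorings *bad*.

*Proof.* Let $k=1$. If the color of $x_1$ is not in $L(x_0)$, add it to $L(x_0)$ and apply (T). If $(\gamma,\delta)$ and $(\gamma,\delta')$ were both bad, we could color $x_1$ with $\gamma$, color $x_0$ differently, give $y$ the list $\{\gamma,\delta,\delta'\}$, and contradict (T).

For $k>1$ use induction on the number of vertices. If there is a chord at $x_0$, discard its side not containing $x_ky$. Otherwise let $z\ne x_1$ be the other boundary neighbor of $x_0$. Delete $x_0$, to be colored last, and erase its two colors from all its neighbors except $z$. Now $x_1$ plays the role of $x_0$. ∎

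A *source* of a chordless disc is a precolored boundary vertex $p$ such that one boundary neighbor, its *rear* neighbor, has three colors different from the color of $p$. The source *faces* its other boundary neighbor. All other boundary vertices have at least three colors.

**Lemma 4.** *Suppose one boundary vertex $v$ has only two colors, and a boundary path leads from $v$ through 4-vertices to a 4-vertex of the main cell. Then the instance reduces to its main cell with a source.*

*Proof.* Let $x\ne v$ be the first vertex of the path on the main cell. If $v$ is on the main cell, color it. It is a source with rear neighbor $x$. Otherwise $v$ lies behind an edge $xy$. By Lemma 3, some color of $y$ occurs in no bad coloring of $xy$. With this color, $y$ is a source with rear neighbor $x$. ∎

We can *advance* a source $p$ by removing it. Its interior neighbors form a boundary path of 4-vertices. At least one of them is on the main cell, because the old boundary had no chord. Lemma 4 then makes the first vertex of the main cell ahead of $p$ a source.

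**Lemma 5.** *Let $xy$ be a boundary edge of a chordless disc with a source $p\notin\{x,y\}$ facing in the direction of $y$. There is a color $\delta$ such that every proper coloring of $xy$ not giving $\delta$ to $y$ extends. If $x$ is the rear neighbor of $p$, we consider only colorings in which $x$ and $p$ differ.*

*Proof.* Advance the source, with target $xy$. If it becomes adjacent to $y$, let $\delta$ be its color, remove it and apply (T). Otherwise stop when the next source would be $y$. At that point there are at most two bad colorings of an edge $uy$, where $u$ is a 4-vertex. Exclude one by erasing a color from $L(u)$, and the other by the choice of $\delta$. Apply (T). ∎

A *mark* is a constraint of one of two kinds:

- a *vertex mark* forbids one color at a boundary vertex;
- an *edge mark* forbids one unordered pair of colors on the ends of a boundary edge.

When a 3-vertex loses a color, we may keep that color in its list and mark it instead. A mark lies *within* an edge if it is on that edge or on one of its ends.

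**Lemma 6.** *Let $H$ have one mark, and let $xy$ be a boundary edge. There is a mark within $xy$ such that every proper coloring of $xy$ respecting it extends to a coloring of $H$ respecting the original mark.*

*Proof.* An edge mark can be imitated by a new boundary vertex, adjacent to both ends, whose permitted colors are the forbidden pair. So the operations of Section 2 let us assume that $H$ is a disc. Follow its chordless cells from the mark to $xy$, discarding the other cells. It suffices to treat one cell. Thus assume that the boundary $C$ is chordless and that the vertices of $C-\{x,y\}$ have exactly three colors.

*Case 1: a marked vertex or an end of the marked edge is $x$ or $y$.* If the mark is within $xy$, apply (T). Otherwise we may assume it is on an edge $xv$. Choose $\mu\in L(v)$ outside the forbidden pair. If $x$ has color $\mu$, the mark is automatically respected and (T) applies. For all other colors of $x$, color $v$ with $\mu$ and apply Lemma 5.

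In the remaining cases we seek a pair $L_0$ of colors, available at the marked vertices, such that coloring them from $L_0$ respects the mark. For a vertex mark this is immediate. Consider an edge mark $\{\alpha,\beta\}$ on $vv'$. If one of the lists misses $\alpha$ or $\beta$, at most one coloring is forbidden, and a vertex mark can replace the edge mark. Otherwise let $\mu,\mu'$ be the third colors of $v,v'$. If $\mu\ne\mu'$, then $v$ colored $\mu$ is a source, and Lemma 5 finishes the proof. If $\mu=\mu'$, take $L_0=\{\alpha,\mu\}$.

Order the path $C-xy$ from $x$ to $y$. Let $R=r_1\dots r_n$ be the maximal path in $C-\{x,y\}$ that contains the marked vertices and whose lists all contain $L_0$. It has two alternating colorings from $L_0$.

*Case 2: $R$ is adjacent to $x$ or $y$.* If it is adjacent to both, mark $xy$ with $L_0$. Every permitted coloring of $xy$ is compatible with an alternating coloring of $R$. If $R$ is adjacent only to $x$, say, choose the alternating coloring that takes no color from the vertex after $r_n$, and mark $x$ with the color of $r_1$. In either case, remove $R$ and apply (T).

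*Case 3: $R$ is adjacent to neither.* Let $\varphi$ be the alternating coloring that takes no color from the vertex before $r_1$. An interior vertex *jumps* $r_j$ if it has a neighbor among $r_1,\dots,r_{j-1}$ and a neighbor on $C$ after $r_j$.

Suppose some $r_j$, at or after the last marked vertex, is not jumped. Color $r_1,\dots,r_j$ by $\varphi$. Remove $r_1,\dots,r_{j-1}$, erasing both colors of $L_0$ from their interior neighbors. Then $r_j$ is a source of the main cell, and Lemma 5 applies.

Otherwise, among the vertices jumping the last marked vertex, choose $u$ with the latest neighbor on $C$. That neighbor is after $r_n$, since by planarity a vertex jumping it would also jump the last marked vertex. By the symmetric argument, we may assume that some $u'$ has a neighbor before $r_1$ and a neighbor in $R$ after the first marked vertex. Planarity forces $u=u'$.

Let $a$ and $c$ be the first and last neighbors of $u$ on $C$, and let $r$ be its last neighbor in $R$. Color $r_1,\dots,r$ by $\varphi$, and erase $L_0$ from $L(u)$. By (T), every coloring of $au$ extends to the region between $ua$ and $ur$. The region between $ur$ and $uc$ is a chain of chordless discs separated by edges at $u$. Apply Lemma 5 to the first, and Cases 1 and 2 to the others. This gives a mark within $uc$. Repeat the argument in the smaller chordless disc bounded by $x\dots auc\dots yx$. ∎

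This proof stays near the original boundary. If its last reduction occurs again, the new $R$ contains $u$. Otherwise the mark would be at $c=r_1$, which cannot be jumped. So at most one boundary vertex is ever new, and it is adjacent to the original boundary. Consequently (T) is applied only to graphs whose boundaries are within distance 3 of the original one.

**Corollary 7.**

(a) *An instance with one mark reduces to its main cell with at most one mark.*

(b) *An instance with at most two marks, and with neither $F$ nor $f$ as an inner face, is colorable.*

*Proof.* Part (a) is immediate. For (b), move the first mark to a boundary edge $xy$ containing the second. If there is now a vertex mark, say on $x$, give $x$ a permitted color. Otherwise color $x$ outside one of the forbidden pairs. In either case at most two colors are forbidden at $y$. ∎

## 4. From a root to a source

In this section one of $F,f$ is the outer face and the other is the target.

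**Lemma 8.** *Each of the following reduces to a chordless disc with a source:*

(a) *an unmarked chordless disc whose boundary lists are not all the same 3-set;*

(b) *a chordless disc with at most three 3-vertices and no mark, or with at most two 3-vertices and one mark;*

(c) *a disc bounded by a precolored triangle.*

*Proof.* (a) Some boundary vertex has a color that leaves three colors at one of its boundary neighbors.

(b) If there is a vertex mark on a 4-vertex, erase the forbidden color. This gives the unmarked case. For any other mark, some marked vertex has a 4-vertex as a boundary neighbor. Give it a color not named in the mark, making it a source.

In the unmarked case, (a) leaves only a boundary triangle $abc$ with all lists $\{1,2,3\}$. Suppose a vertex $u$ is adjacent to $a,b,c$, with the target inside $abu$. Color $u$ outside $\{1,2,3\}$. It is a source of the disc bounded by $abu$, and $c$ and the other two triangles can be colored last.

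If there is no such $u$, color and remove $abc$. By (a) we may assume that all boundary lists of the main cell equal one 3-set $U$. Each of these vertices has lost two colors. They have not all lost the same two, since at most two common neighbors of a given pair lie on the main cell. Hence $U\cap\{1,2,3\}=\emptyset$, and each original list misses one of $1,2,3$. Permuting the colors of $abc$ therefore produces a 4-vertex, and (a) applies.

(c) Remove the triangle $abc$. If no vertex is adjacent to all of it, the main cell has at most three 3-vertices, since each cuts off its own edge of the triangle. Otherwise that vertex $u$ is unique and gets a mark. Say the target is inside $abu$. The 3-vertices of the main cell are common neighbors of $a$ and $b$, so there are at most two. Apply Corollary 7(a) and part (b). ∎

**Proposition 9.** *A disc with a root reduces to a chordless disc with a source, whose boundary is within distance 4 of the original boundary.*

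*Proof.* Pass to the main cell. If the root lies behind one of its edges, color that part by (T) and make that edge the root. Let $C$ be the boundary, $pp'$ the root, and $w$ the third vertex of the inner face at $pp'$.

If at any stage a triangle with an edge on $C$ encloses the target, color everything outside its interior by (T) and use Lemma 8(c). Assume this never happens.

Consider a path $auc$ with $a,c\in C$ and $u$ interior. If one of its sides contains neither the root edge nor the target, that side is a *pocket* with *center* $u$ and *ends* $a,c$. Otherwise the path separates the root from the target. We then call it an *obstacle*, unless it is $pwp'$.

Suppose the end $a$ of a pocket is colored. The *cost* of a color for $c$ is the number of colors of $u$ that give a proper coloring of $auc$ not extending to the pocket. If the pocket contains just one edge of $C$, we instead give cost 2 to the color of $a$ and cost 0 to all others. Removing $a$ and applying Lemma 3 shows that **the costs sum to at most 2**. In particular, every 3-list contains a color of cost 0.

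By planarity, two pockets with different centers are nested or share no edge of $C$. If maximal pockets cover an arc starting at a colored vertex, we can therefore *sweep* the arc: color their ends successively at cost 0, remove these ends, and discard the pockets except for their centers. In the absence of obstacles, each remaining vertex loses at most two colors. Indeed, a vertex other than $w$ with two neighbors on $C$ is the center of a maximal pocket or lies inside one.

**Step 1: eliminating obstacles.** Suppose $w$ has a third neighbor on $C$. Let the target lie between consecutive edges $wc,wa$ from $w$ to $C$, where $p,c,a,p'$ occur in this order on $C-pp'$. By symmetry assume $c\ne p$. Color $w$, avoiding the colors of $p,p'$ and two further colors:

- If $pc\in E(C)$, avoid two colors of $c$ different from that of $p$. Give $c$ the list consisting of these two and the color of $w$.
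- Otherwise avoid the colors of $w$ in the bad colorings of $wc$ for the pocket $pwc$.

In both cases the pocket $pwc$ can be discarded. If $a\ne p'$, color the pocket $awp'$ by (T). Continue in the disc containing the target, with root $aw$.

Suppose instead that $w$ has no third neighbor but there is an obstacle $auc$. Choose it so that its side $S$ containing the root is minimal. Then $u\ne w$, the vertex $u$ has no other neighbor on $C\cap S$, and no obstacle has its middle vertex inside $S$. So the pockets with centers inside $S$ cover the arcs from the root to $a$ and to $c$. Sweep both arcs. By (T), every color of $u$ different from those of $a,c$ extends to $S$.

Replace $S$ by a facial triangle $auc$ with root $ac$. If $a,c$ have the same color, rename the color of $a$ to a new one, both at $a$ and in the lists of its uncolored neighbors.

Both reductions decrease the number of vertices. Non-root boundary vertices remain on the original cycle, and root vertices remain within distance 1 of it. So we may assume there are no obstacles.

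**Step 2: coloring the boundary.** The maximal pockets cover $C-pp'$. Let their ends be $p=c_0,c_1,\dots,c_n=p'$ and their centers $u_1,\dots,u_n$. Our assumption about triangles gives $n\ge2$. Let $C'$ bound the main cell of the graph with $C$ deleted. On $C'$, only $w$ and the centers can have more than one neighbor on $C$.

Suppose at most one center lies on $C'$. Sweep to $c_{n-2}$. The costs at $c_{n-1}$ from its two pockets sum to at most 4, so one of its three colors has total cost at most 1. Use this color, marking a center if the cost is 1. Corollary 7(a) and Lemma 8(b) finish the proof.

Otherwise let $u_i$ and $u_k$ be the first and last centers on $C'$. Sweep forward to $c_{i-1}$ and backward to $c_k$. Measure costs at $c_i$ from $c_{i-1}$, and costs at $c_{k-1}$ from $c_k$.

*Suppose $c_i$ has only one color of cost 0.* Then $u_ic_i$ has two bad colorings, which differ at both ends. By Lemma 6, applied to the pocket with $c_{i-1}$ removed, they violate a single mark. So they are $(\alpha,\beta)$ and $(\beta,\alpha)$, with $\alpha,\beta\in L(c_i)$. Give $u_i$ one of its four remaining colors outside $L(c_i)$. Its pocket now imposes no condition on $c_i$.

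Let $u^+$ be the next vertex of $C'$ after $u_i$ in the forward direction, and let $c_j$ be its last neighbor on $C$. Then $i\le j\le k$. Continue the backward sweep to $c_j$. If $j>i$, discard the region bounded by $u_iu^+c_j\dots c_iu_i$. It can be colored last by removing $u_i$ and applying (T) with root $u^+c_j$. Apart from the color of $u_i$, the vertex $u^+$ has lost only the color of $c_j$. So $u_i$ is a source on $C'$ with rear neighbor $u^+$.

*By symmetry, we may now assume that $c_i$ and $c_{k-1}$ each have two colors of cost 0.* If they are the same vertex, give it a color of cost 0 on both sides. Then only $u_i,u_k,w$ can be 3-vertices of $C'$, and Lemma 8(b) applies.

Otherwise keep just two colors of cost 0 at each, and discard the pockets of $u_i$ and $u_k$. These two centers are 4-vertices. Let $R$ be the longest initial part of the arc from $c_i$ to $c_{k-1}$ whose lists contain $L_0=L(c_i)$. We color $R$ alternately and remove it, erasing both colors of $L_0$ from its neighbors outside $C\cup\{u_i,u_k\}$.

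- If $R$ is not the whole arc, choose the coloring that takes no color from the next vertex. Lemma 4 applies to the path $c_{k-1}u_k$.
- If $R$ is the whole arc, both colorings give unmarked instances bounded by $C'$. They give the same lists on $C'-\{u_i,u_k\}$, but cannot give $u_i$ the same 3-set. Lemma 8(a) applies to one of them.

Finally, $C'$ and any triangle passed to Lemma 8(c) are within distance 2 of the original boundary. Lemma 8 goes at most two layers deeper. ∎

## 5. Cutting along a shortest path

Apply Proposition 9 at $F$ and at $f$. We obtain an annulus bounded by cycles $C$ and $C^*$, each with a source, where
$$59\le d(C,C^*)\le79.$$
Call a triangle *separating* if it separates $F$ from $f$. By (T), we may empty every other triangle that meets a shortest $C$–$C^*$ path. **Thus every triangle considered below is separating or facial.** Distances and adjacency now refer to this fixed annulus.

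We describe the work at $F$. The *level* of a vertex is its distance from $C^*$. The instance is *ready at $q$* if:

- it is a chordless disc with at most one mark;
- $q$ has minimum level on the boundary, and all boundary vertices of that level are 4-vertices;
- at least one boundary neighbor of $q$ is a 4-vertex.

**Lemma 10.** *The instance reduces to one that is ready at a vertex of a shortest $C$–$C^*$ path, within distance 2 of $C$.*

*Proof.* Let $k$ be the minimum level on $C$. Advance the source until it has level $k$. Until then all boundary vertices have level at least $k$, so no chord can cut off a vertex of $C$ of level $k$. Hence the source reaches such a vertex without leaving $C$.

Remove this source. It has a neighbor $q$ of level $k-1$, which lies on the main cell. If that cell has at least two new boundary vertices, they form a path of 4-vertices. By Corollary 7(a), we are ready at $q$.

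Otherwise let $z,y$ be the boundary neighbors of $q$ in the main cell. As in Lemma 4, we can name them so that the only defect is either a 2-list at $y$, or at most two bad colorings of $qy$ that differ at $q$. Let $q'$ be a neighbor of $q$ of level $k-2$.

Suppose $q,y$ have only one common interior neighbor. Color $q$ so that $z$ keeps three colors, give $y$ a compatible color, and remove both. This marks at most the other boundary neighbor of $y$. At most one vertex of level at most $k-1$ loses two colors, and none of level $k-2$ does. After passing to the main cell, we are ready at $q'$.

Otherwise there is a separating triangle $qyw$ with $w$ interior. Give $y$ a color that occurs in no bad coloring. Then $q$ has three colors left. The part outside the triangle is a pocket with center $w$ and ends $y,q$, so we can color $q$ at cost 0. Remove $y,q$ and discard the pocket. No mark remains. In the main cell, add a new color to a boundary neighbor of $q'$ and forbid that color by a mark. We are ready at $q'$. ∎

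Suppose we are ready at $q_0$, and let $q_0q_1\dots$ be a path along which the level decreases. A *gate* is a separating triangle $q_iq_{i+1}w$, with $i\ge1$, such that $w$ is not adjacent to $q_{i-1}$.

**Lemma 11.** *Let $j\ge1$, with $q_j$ of level at least 3. We can reduce to an instance in which $q_j$, the tip, has just been colored and removed, and the following hold.*

(a) *All lists have at least three colors, and there is at most one mark. A vertex whose level is at most that of $q_j$ has lost no more colors than it has neighbors in $\{q_{j-1},q_j\}$.*

(b) *If there is a gate at $q_iq_{i+1}$ with $i\le j-3$, there is no mark. In that case we may instead stop unmarked and ready at $q_j$.*

Here (a) and (b) concern only the work at $F$; the source on $C^*$ is left alone.

*Proof.* Suppose we are ready at $q$. Let $q'$ be the next vertex of the path, and let $w,w'$ be the boundary neighbors of $q$, with $w'$ a 4-vertex.

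*Ordinary move.* Use this move if $q=q_j$ or if $q$ has degree at least four in the current disc. Color $q$ outside three colors of $w$, and remove it. An edge mark at $q$ becomes at worst a vertex mark at the other end. If a mark on $q$ forbids the chosen color, use another color and mark $w$ instead.

When both $w,w'$ are 4-vertices, a mark within $qw$ can be destroyed. If it involves $q$, avoid the colors it names. If it is on $w$, avoid three permitted colors of $w$ and keep just those. The same holds for $qw'$.

If $q\ne q_j$, pass to the main cell. Only $w,w'$ can be 3-vertices adjacent to $q'$. If both are adjacent to $q'$, then $qq'w$ and $qq'w'$ are not both faces, since $q$ has degree at least four. One is separating and cuts off the other of $w,w'$. So we are ready at $q'$.

*Degree-three move.* Otherwise the neighbors of $q$ are exactly $w,q',w'$. Both $w,w'$ are adjacent to $q'$, so they have the level of $q$ and are 4-vertices. If no mark lies within $qw$ or $qw'$, delete $q$, to be colored last. After passing to the main cell, we are ready at $q'$.

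If the mark lies within $qw$, say, color $q'$ outside the following set:

- three permitted colors of the marked vertex, for a vertex mark;
- two colors of $q$ outside the forbidden pair, for an edge mark.

Remove $q'$. Now $q$ can be colored last, and $w,w'$ keep three permitted colors, so the mark is destroyed. The tip is $q'$. Every vertex whose level is at most that of $q'$ has lost at most one color, so we can become ready at the next vertex.

These moves give (a). At a gate $q_iq_{i+1}w$, the vertex $q_i$ gets colored, since it cannot have degree three. After its removal, the main cell lies on the target side of the gate. By (a), all its boundary vertices are 4-vertices. Lemma 6 moves the mark first to $q_{i+1}w$, and then to an edge of the main cell at $q_{i+1}$. The next move destroys it. Unmarked moves create no marks and pass through a ready state at every vertex. This proves (b). ∎

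## 6. Joining the two cuts

Use Lemma 10 at $F$ to become ready at $q_0$. Then use it at $f$, measuring levels by distance from $q_0$, to become ready at $q^*$. The proofs of Lemmas 10 and 11 apply unchanged with this level function. Every shortest $q_0$–$q^*$ path has length at least 55, and Lemma 11 applies to it from either end. We call the respective gates *$F$-gates* and *$f$-gates*.

Write such a path as $q_0q_1\dots$. A *twin at $i$* is a vertex adjacent to $q_{i-1},q_i,q_{i+1}$. A vertex off the path that is not a twin has at most two neighbors on it.

Advance from $F$ to tip $q_a$, and from $f$ to tip $q_b$, where $b\ge a+2$. The two boundaries are disjoint before the tips are removed, so the reductions do not interfere. Coloring and removing $q_{a+1},\dots,q_{b-1}$ merges the two faces. Lemma 11(a) gives:

**(J)** *Every remaining vertex has at least three colors, except that twins at positions $a,\dots,b$ may have two.*

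We mark such twins. By Corollary 7(b), we are done if the total number of marks is at most two.

Fix a shortest path and consider three *windows*, at positions $[3,15]$, $[18,30]$ and $[33,45]$. A *route* of a window is any shortest path between its ends. We may choose routes independently. A window *has a gate* if one of its routes does. Every separating triangle $q_iq_{i+1}w$ on an edge of a route is a gate of at least one type, since $w$ cannot be adjacent to both $q_{i-1}$ and $q_{i+2}$.

Choose a window that is neither the first with an $F$-gate nor the last with an $f$-gate. If it has an $F$-gate, route the path through an $F$-gate in an earlier window. If it has an $f$-gate, route the path through an $f$-gate in a later window. By Lemma 11(b), **each side that has a gate in the chosen window arrives there unmarked**.

### Case 1: the window has gates of both types

Choose a route with an $F$-gate $hqw$, where $h=q_i$ and $q=q_{i+1}$. Advance from $F$ to tip $h$. The $F$-side of the gate lies behind $qw$ and is unmarked, so discard it. All that remains of the work at $F$ is the color of $h$. Restore $h$ as a precolored vertex.

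From $f$, become ready at $q$. Color $q$ differently from $h$ and remove it. If both its boundary neighbors were 4-vertices, apply (T) with $h$ precolored. Otherwise one of them was a 3-vertex. It has higher level than $q$ for the work at $f$, so it is not adjacent to $h$. Remove $h$ as well. Only the two boundary neighbors of $q$ can be left with two colors, and Corollary 7(b) applies.

### Choosing the route in the other cases

By symmetry, assume that the window has no $f$-gate. The *left and right apexes* of a directed edge are the third vertices of its two faces. Call a neighbor of $v$ a *parent* of $v$ if it is closer to the start of the window.

Construct a route backward. Given $q_{i+1}$, choose a parent $q_i$ such that the left apex of $q_iq_{i+1}$ is not a parent of $q_{i+1}$. This is possible because not all neighbors of $q_{i+1}$ are parents.

A twin at an inner position $i$ is a parent of $q_{i+1}$. Its triangle with $q_iq_{i+1}$ is facial, since otherwise it would be an $f$-gate. Therefore:

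**(1)** *A twin at $i$ is the right apex of $q_iq_{i+1}$. In particular, it is unique.*

**(2)** *If there are twins $w$ at $i$ and $w'$ at $i+1$, then $q_iq_{i+1}w'$ is an $F$-gate.*

For (2), suppose this triangle were facial. Then $w'$ would be the left apex of $q_iq_{i+1}$ and the right apex of $q_{i+1}q_{i+2}$. The edge $q_{i+1}w'$ would leave the path on both sides, which is impossible.

### Case 2: the window has an $F$-gate but no $f$-gate

The $F$-side is unmarked, so we can afford one marked twin. Consider the first four inner positions. If three consecutive ones contain at most one twin, use the outer two as tips and apply (J).

Otherwise there are twins at consecutive positions $i,i+1$. Use tips $q_i,q_{i+2}$, and color $q_{i+1}$. By (2) there is a gate at $q_iq_{i+1}$. Discard its $F$-side, which contains the twin at $i$.

If there is also a twin at $i+2$, then (2) gives a gate $q_{i+1}q_{i+2}w''$. Its $F$-side contains the twin at $i+1$. It too can be discarded, by (T) with root $q_{i+2}w''$, because its vertices lose only the colors of $q_i,q_{i+1}$. In either case only one twin remains to be marked.

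### Case 3: the window has no gates

We join the cuts without creating a mark. Every triangle containing an edge of a route is now facial. By (2), no two consecutive inner positions have twins. Call a position *free* if it has no twin.

*Suppose there are two different pairs of consecutive free inner positions.* Choose such pairs $(a,a+1)$ and $(b-1,b)$ with $b-a\ge2$ minimal. The twins between them are exactly at $a+2,a+4,\dots,b-2$. Use tips $q_a,q_b$.

We claim that, for $j=a+1,a+3,\dots,b-1$, at least four colors can be attained at $q_j$ while every twin passed keeps three colors. This holds for $j=a+1$. Let $A$ be the set of attainable colors at $q_j$, and let $w$ be the twin at $j+1$. If $A\not\subseteq L(w)$, every color of $q_{j+2}$ is attainable. Otherwise every color of $q_{j+2}$ in $A$ or outside $L(w)$ is attainable, and this excludes at most one color. In both cases $q_{j+1}$ can be colored afterward.

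This proves the claim. Give $q_{b-1}$ an attainable color different from that of $q_b$.

*Suppose there is at most one such pair.* Among the eleven inner positions, six consecutive ones alternate between free and not free. So there are twins at $i-2,i,i+2$ for some $i$. Write
$$p,h,q,h',p'\quad\text{for}\quad q_{i-2},q_{i-1},q_i,q_{i+1},q_{i+2},$$
and let $w$ be the twin at $i$. Use tips $h,h'$.

If $w$ has degree four, color and remove $q$, and leave $w$ to be colored last. Otherwise color and remove both $q$ and $w$, each of which has three colors available. By Lemma 11(a), it suffices to show that no other vertex $x$ has three neighbors in $\{p,h,q,w,h',p'\}$. Such an $x$ must be adjacent to $w$, since $w$ is the only twin at $i-1,i,i+1$. Up to symmetry there are four possibilities.

- **$x$ is adjacent to $q$ and $p$.** Then $xq$ lies on a route, so $xqw$ is a face. But the faces at $qw$ are $hqw$ and $h'qw$.
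- **$x$ is adjacent to $q$ and $h$.** Then $hqx$, $hwx$ and $hqw$ are faces, so the neighbors of $h$ are just $q,w,x$. But $p$ is another neighbor.
- **$x$ is adjacent to $h$ and $h'$.** Then $whx$, $wxh'$, $wh'q$ and $wqh$ are faces, so $w$ has degree four.
- **$x$ is adjacent to $p$ and $h$.** The right apex of $ph$ is the twin at $i-2$, which is not adjacent to $w$. So $x$ is the left apex of $ph$. The left apex of $hw$ is $q$, so $x$ is its right apex. Thus $hx$ leaves the path $phw$ on both sides.

Each possibility is contradictory. The merged face has at most the two marks brought by the two sides, and Corollary 7(b) colors the rest.

### The distance check

The cycle $C$ is within distance 79 of $f$, and $C^*$ is within distance 4. Every shortest path between them is within distance 83 of $f$. All boundaries created in Sections 4–6 are therefore within distance 84 of $f$, and Lemma 6 goes at most three layers deeper. This is within the allowed distance 100, so every use of (T) is justified.

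The counterexample is colorable. This proves Theorems 2 and 1. ∎
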